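# Generalized Burton–Cabrera–Frank equations with islands of all sizes and moving steps: solutions for growth and recovery with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deposition and subsequent recovery on a vicinal surface whose terraces carry diffusing adatoms and immobile, reversible islands. For the adatom–dimer equations of Harris and Šmilauer we give an explicit iteration that converges geometrically for all parameter values, uniformly in time. We then admit islands of every size and let the steps move. When the saturation coverage of adatoms is small, the infinite hierarchy reduces to a free-boundary problem, and we prove a bound on the error of this reduction. The reduced problem is solved in closed form for stationary steps and becomes a delay equation for moving steps. It gives a critical flux $F_c$, the recovery time $t^\star(F/F_c-1)$ for stationary steps after growth of duration $t^\star$, and an exact criterion for growth oscillations to be amplified by a Schwoebel barrier.

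## I. Introduction

A vicinal surface grows smoothly if deposited atoms reach the steps before they are trapped in islands. The theory of Burton, Cabrera, and Frank (BCF) [1] describes the transport to the steps. Its extensions to molecular beam epitaxy add finite step kinetics and step motion [2] and the formation and decay of islands [3,4]. These extensions are nonlinear and have mostly been integrated numerically. Myers-Beaghton and Vvedensky [3] did so with moving steps and islands of up to ten atoms.

Harris and Šmilauer (HS) [5] obtained analytical expressions for growth and recovery. They kept only dimers and held the steps fixed. Their expansion stops at first order, has no identified small parameter, and replaces the diffusion spectrum by one lumped eigenvalue. The resulting recovery was an order of magnitude too fast, and no growth oscillations occurred. They pointed to larger islands and step motion as the missing ingredients.

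Later work derived the linear BCF model from atomistic dynamics [6] and examined how nucleation destabilizes step flow [7]. The island hierarchy is a Becker–Döring system, for which there is a long-time theory in closed systems without [8] and with [9] diffusion. Open, spatially uniform versions can oscillate [10]. Fast-reaction limits are known for closed coagulation–fragmentation systems [11]. The closest result to our reduction is the Stefan limit of Bouillard *et al.* [12], which treats one solid species on a fixed domain, with saturation built into the rate law. We know of no error estimate for the driven hierarchy, in which saturation must emerge from nucleation, or for its coupling to moving steps.

We supply such estimates here. Section II states the equations and the plan. Section III contains the solutions and the two theorems, Sec. IV applies them to the Schwoebel effect, and Sec. V is a summary. Supporting proofs are in the appendices.

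## II. Theoretical Considerations

### A. Basic Equations

Consider equidistant steps with spacing $L$ on a lattice of constant $a$. The terraces are initially empty. The flux $F(t)$ equals $F$ for $t<t^\star$ and vanishes afterwards. The densities $m=M_1$ of adatoms and $M_s$ of islands of $s\ge2$ atoms obey

$$
\partial_t m=D\partial_x^2m+F(t)-2J_1-\sum_{s\ge2}J_s,\qquad \partial_tM_s=J_{s-1}-J_s,\tag{1}
$$

$$
J_s=\Gamma_s\,[m+\kappa F(t)]\,M_s-\gamma_{s+1}M_{s+1}.\tag{2}
$$

Here $\kappa\ge0$ accounts for direct capture from the beam. The ascending step is at the left end of the terrace and the descending step at the right end. If the steps have velocity $V$, the respective boundary conditions are

$$
\partial_xm=h_0m,\qquad -D\partial_xm-Vm=Dh_Lm,\tag{3}
$$

where $h_0,h_L>0$ are fixed by the sticking coefficients [5]. Newly created terrace carries no islands, and material overrun by the ascending step joins that step.

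The HS model is the case $V=0$, $\Gamma_1=\Gamma$, $\gamma_2=\gamma$, $\kappa=4a^2/\Gamma$, and $\Gamma_s=0$ for $s\ge2$. For the full hierarchy we assume instead:

**(A)** The $\Gamma_s$ are positive and nondecreasing, with $\Gamma_s\le s\Gamma_1$ and $\Gamma_{s+1}/\Gamma_s\to1$. The ratio $\gamma_s/\Gamma_s$ is nonincreasing and tends to a saturation density $m_\infty>\kappa F$.

This covers size-independent rates and the usual power-law capture rates with a Gibbs–Thomson correction.

Except in Sec. III A, we measure length in units of $L$ and time in units of $L^2/D$, and put

$$
n_s=\frac{M_s}{m_\infty},\quad u=n_1,\quad \alpha_s=\frac{\Gamma_sm_\infty L^2}{D},\quad \beta_s=\frac{\gamma_sL^2}{D},\quad f=\frac{FL^2}{Dm_\infty},
$$

$$
\kappa'=\frac{\kappa D}{L^2},\quad \ell_0=\frac1{h_0L},\quad \ell_1=\frac1{h_LL},\quad \varepsilon=a^2m_\infty,\quad T=\varepsilon t .
$$

A dot denotes $d/dT$. The dose in monolayers is $\Phi(T)=f\min(T,T^\star)$. Let $g=1-\kappa'\dot\Phi$, with value $g_0>0$ during growth, and let $w=u+1-g$. Then

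$$
J_s=\alpha_swn_s-\beta_{s+1}n_{s+1}.
$$

The terrace occupies $X(T)<x<X(T)+1$. With $\rho=\sum_{s\ge1}sn_s$, the local and total coverages are $\theta=\varepsilon\rho$ and $\Theta=\int\theta\,dx$. Equations (1) and (3) give

$$
\theta_T=u_{xx}+\dot\Phi,\qquad 
\dot\Phi-\dot\Theta=\frac{u(X)}{\ell_0}+\frac{u(X+1)}{\ell_1}+\dot P,\tag{4}
$$

where $P=\int_0^T\dot X\,\theta(X)\,dT'$ is the overrun material. Hence $\Phi-\Theta$ is nondecreasing and $\Theta,P\le\Phi$.

For *stationary steps*, $X=0$. For *moving steps*, conservation of atoms requires $X=\Phi-\Theta$.

By a solution we mean a nonnegative classical solution, continuous across $t^\star$, whose moments $\sum_s s^pn_s$ are all locally bounded. Theorem 2 below is an a priori estimate, valid for any such solution as long as it exists.

### B. Plan of Solution

For dimers we move half of the largest possible reaction slope into the linear operator. What remains is always a contraction. This is the loop-shifting device of feedback theory [13].

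For the hierarchy, the small parameter is $\varepsilon$. Large islands grow when $w>1$ and shrink when $w<1$. Over times of order $1/\varepsilon$ they should therefore hold $w$ at unity wherever they are present. This suggests the reduced problem

$$
\bar\theta_T=\bar u_{xx}+\dot\Phi,\qquad \bar\theta\ge0,\qquad \bar u\le g,\qquad \bar\theta\,(g-\bar u)=0,\tag{5}
$$

with $\bar\theta(x,0)=0$, $\ell_0\bar u_x=\bar u$ at $x=\bar X$, and $-\ell_1\bar u_x=\bar u$ at $x=\bar X+1$. The step position is $\bar X=0$ or $\bar X=\Phi-\bar\Theta$. The differential equation holds in the sense of distributions.

So far (5) is only a guess. We first solve it and then prove that it approximates (1)–(3).

## III. Solutions

### A. Dimers: Solution to All Orders

In dimensional variables the HS equations are

$$
m_t=Dm_{xx}+F(t)-2M_t,\qquad M_t+\gamma M=G(m,t)\equiv4a^2F(t)m+\Gamma m^2 .
$$

The system is cooperative, so the comparison principle applies. During growth the solution stays below the steady state, whose adatom profile is the BCF parabola. Call the maximum of this parabola $m_*$, and define $\hat m$ by

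$$
\Gamma\hat m^2=4a^2Fm_*+\Gamma m_*^2 .
$$

After $t^\star$ the constant pair $(\hat m,\Gamma\hat m^2/\gamma)$ is a supersolution. Thus $0\le m\le\hat m$ at all times.

On this range, $0\le\partial_mG\le\chi\equiv4a^2F+2\Gamma\hat m$. Let $[m]$ denote $m$ clipped to $[0,\hat m]$. Then

$$
N(m,t)=G([m],t)-\tfrac12\chi m
$$

has Lipschitz constant $\chi/2$ in $m$. Starting from $m^{[0]}=0$, solve the linear equations

$$
m^{[j]}_t=Dm^{[j]}_{xx}+F(t)-2M^{[j]}_t,\qquad 
M^{[j]}_t+\gamma M^{[j]}=\tfrac12\chi m^{[j]}+N(m^{[j-1]},t),
$$

with the original initial and boundary conditions.

Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of $-D\partial_x^2$ under (3). Expanding in its eigenfunctions and taking Laplace transforms gives each iterate explicitly:

$$
\tilde m^{[j]}_n(p)=\frac{(p+\gamma)\tilde F_n(p)-2p\,\tilde N^{[j-1]}_n(p)}{p^2+(\lambda_n+\gamma+\chi)p+\lambda_n\gamma}.\tag{6}
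$$

**Theorem 1.** *For all positive parameters and every $t>0$, in the norm of $L^2((0,L)\times(0,t))$,*

$$
\|m^{[j]}-m\|\le q^j\|m\|,\qquad \|M^{[j]}-M\|\le\frac\chi\gamma\, q^{j-1}\|m\|,\qquad q=\frac{\chi}{\chi+\gamma+\lambda_1}<1 .
$$

*Proof.* The exact solution is a fixed point of the iteration. By (6), the error in $m^{[j]}$ is obtained from the error in $N^{[j-1]}$ by the stable causal multiplier

$$
-2\big/\big(p+\lambda_n\gamma/p+\lambda_n+\gamma+\chi\big).
$$

For imaginary $p$ the first two terms of the denominator are imaginary, so the modulus is at most $2/(\lambda_1+\gamma+\chi)$. By causality the input may be cut off at time $t$. Plancherel's theorem and the Lipschitz bound then give a factor $q$ per iteration. The bound for $M$ follows because $(\partial_t+\gamma)^{-1}$ has norm at most $1/\gamma$. ∎

No lumped eigenvalue is needed, and the relative error does not grow with time.

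### B. All Island Sizes: Stationary Steps

Without islands, $\bar u$ is the BCF parabola. Its maximum reaches $g_0$ at $f=f_c$, where

$$
\frac1{f_c}=\kappa'+\frac{(1+2\ell_0)(1+2\ell_1)(1+2\ell_0+2\ell_1)}{8(1+\ell_0+\ell_1)^2}.\tag{7}
$$

For $f\le f_c$, Eq. (5) is solved by $\bar\theta=0$, with $\bar u$ equal to the parabola during growth and to zero afterwards.

For $f>f_c$, an island zone is flanked by denuded zones of widths $d_0$ and $d_1$:

$$
\bar\theta=\begin{cases}\Phi(T),& d_0<x<1-d_1,\\0,&\text{otherwise,}\end{cases}
\qquad d_i(T)=\sqrt{\ell_i^2+2\Big(\frac{T}{\Phi(T)}-\kappa'\Big)}-\ell_i .\tag{8}
$$

In the island zone $\bar u=g$. At a distance $y$ outside it, on side $i$,

$$
\bar u=g_0-\tfrac12fy^2\quad(T<T^\star),\qquad \bar u=1-\frac{y}{d_i+\ell_i}\quad(T>T^\star).\tag{9}
$$

To verify this, note that during growth the $d_i$ are constant, $\bar u_x$ is continuous, and the boundary conditions read $(d_i+\ell_i)^2=\ell_i^2+2g_0/f$. During recovery the delta functions in (5) balance if $\Phi\dot d_i=1/(d_i+\ell_i)$. Equation (8) satisfies both requirements. The receding fronts follow the square-root law familiar from dissolution problems [14].

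The fronts meet when $\Phi/T=f_c$. After that, $\bar u=\bar\theta=0$.

### C. All Island Sizes: Moving Steps

Here we take the ascending step to be a perfect sink in the reduced problem, $\ell_0=0$. For a sticking coefficient of order one, $\ell_0$ is of order $a/L$, and Theorem 2 includes the resulting error. The length $\ell_1$ is arbitrary.

For $f\le f_c$, the solution of Sec. III B travels with the steps and $\bar X=\Phi$. For $f>f_c$, let $d_0,d_1$ denote the growth values in (8), so that

$$
d_0^2=2g_0/f=d_1^2+2\ell_1d_1,\qquad c\equiv1-d_1>d_0 .
$$

**Growth.** The islands occupy $\bar X+d<x<\bar X+c$, where $d(T)\le d_0$ is to be found. To their right, $\bar u$ is given by (9). To their left,

$$
\bar u=g_0\,\xi/d+\tfrac12f\xi(d-\xi),\qquad \xi=x-\bar X .
$$

A point $x$ enters the island zone at the time $S(x)$, where $S=0$ for $x\le c$ and $\bar X(S)=x-c$ otherwise. Within the zone,

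$$
\bar\theta=f\,[T-S(x)].\tag{10}
$$

The coverage is largest at the left edge, where it equals $\theta_m=f[T-S(\bar X+d)]$. Mass balance at this edge and at the steps reduces (5) to the delay system

$$
\dot{\bar X}=v(d),\qquad \dot d=\frac{j(d)}{\theta_m}-v(d),\qquad \bar X(0)=0,\quad d(0)=d_0,\tag{11}
$$

$$
j(d)=\frac{f(d_0^2-d^2)}{2d},\qquad v(d)=j(d)+f(d+d_1).
$$

Here $j$ is the current of atoms dissolving from the edge, and $v$ is the total current into the steps.

The system has a steadily travelling solution with $v=f$. Its island zone has width $k$ and a triangular coverage profile, with

$$
k=\sqrt{c^2-d_0^2},\qquad d=d_s\equiv c-k,\qquad \theta_m=k,\qquad \bar\Theta=\tfrac12k^2 .\tag{12}
$$

Multiplying (5) by $\xi$, integrating, and using $\dot{\bar X}=f-\dot{\bar\Theta}$ gives a sum rule for the transient:

$$
\dot{\mathcal M}=f\left(\tfrac12k^2-\bar\Theta\right),\qquad \mathcal M=\int\xi\,\bar\theta\,dx-\tfrac12\bar\Theta^2 .\tag{13}
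$$

**Recovery.** After $T^\star$ the profile (10) is frozen between two receding fronts, and $\bar u$ is linear outside them. Let $p_0$ and $p_1$ be the amounts dissolved from the left and right. The frozen profile determines the front positions $Y_0(p_0)$ and $Y_1(p_1)$, and

$$
\dot p_0=\frac1{Y_0-\bar X},\qquad \dot p_1=\frac1{\bar X+1+\ell_1-Y_1},\qquad \bar X=\bar X(T^\star)+p_0+p_1 .\tag{14}
$$

These equations are solvable by quadrature, because they conserve

$$
\tfrac12\bar X^2+(1+\ell_1)p_1-\int Y_0\,dp_0-\int Y_1\,dp_1 .
$$

Since $\dot p_0\ge1$, the islands disappear in finite time. Thereafter $\bar u=\bar\theta=0$.

Appendix B shows that this construction continues as long as the local coverage stays below one monolayer. That condition holds at all times if $fT^\star<1$. It also holds, for any dose, if $k<(d_0+d_1)/8$.

### D. Error of the Reduced Solution

For $0<\eta\le1$ and $s\ge2$, define

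$$
b_s=2\max_{i\ge s}\,[\beta_i-(1+\eta)\alpha_{i-1}]_+,\qquad B(\eta)=\sum_{s\ge2}\frac{b_s}{\alpha_{s-1}} .
$$

By (A), only finitely many $b_s$ are nonzero. The sum $B(\eta)$ plays the role of the nucleation barrier at supersaturation $\eta$. Put

$$
\omega(\varepsilon)=\inf_{0<\eta\le1}\Big[\eta+\big(\varepsilon\, e^{B(\eta)}/\eta\big)^{1/3}\Big].\tag{15}
$$

Then $\omega\ge\varepsilon^{1/4}$, and $\omega\to0$ as $\varepsilon\to0$.

**Theorem 2.** *Assume (A), and fix $\alpha_s,\beta_s,f,\kappa',T^\star$, $\ell_1>0$, and a final time $T_0$.*

*(a) For stationary steps, fix $\ell_0>0$ and let $\sigma=\omega^{1/2}$.*

*(b) For moving steps, suppose that $\sup\bar\theta<1$ on $[0,T_0]$, and let $\sigma=\omega^{1/2}+\ell_0$.*

*There are constants $C,\sigma_0>0$, independent of $\varepsilon$ and in case (b) of $\ell_0$, such that for $\sigma\le\sigma_0$ every solution satisfies*

$$
|X-\bar X|+\Big|\int(\theta-\bar\theta)\,\varphi\,dx\Big|\le C\sigma,\qquad 
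\Big|\int_{T_1}^{T_2}(u-\bar u)(x,T)\,dT\Big|\le C\sigma .\tag{16}
$$

*The first bound holds for all $T\le T_0$ and all $\varphi(x)$ with $|\varphi|,|\varphi'|\le1$. The second holds for every $x$ and every $[T_1,T_2]\subset[0,T_0]$ during which $x$ is on the terrace. Where the two terraces differ, $\bar\theta$ is continued by zero and $\bar u$ by its polynomial expression.*

In particular, $|\Theta-\bar\Theta|\le C\sigma$ throughout growth and recovery.

*Proof.* We use three properties of the solutions constructed above.

1. The functions $\bar u$, $\bar u_x$ and $\bar\theta$ are bounded, and $\Phi-\bar\Theta$ is Lipschitz.
2. For every $x$ and $y>0$, the set $\{T:\bar\theta(x,T)>y\}$ is an interval.
3. There is $\delta>0$ such that, within $2\delta$ of either step, $\bar\theta=0$ and $\bar u_{xx}=-\dot\Phi$. Within $2\delta$ of the ascending step, also $g-\bar u\ge\delta$.

By concavity, the inequalities for $\bar u$ persist in its continuation beyond the steps. Let $\Delta=X-\bar X$. We work up to the first time at which $|\Delta|=\delta'$, where $\delta'\le\delta$ will be chosen below.

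*Step 1: the island kinetics.* We claim that

$$
\int_0^T\mathcal R\,dT'\le C\omega,\qquad \mathcal R\equiv\int\big[(1-w)\theta+(w-1)\bar\theta\big]dx .\tag{17}
$$

Each $x$ belongs to the terrace during a single time interval, at the start of which it carries no islands. The lemmas of Appendix A therefore apply at each $x$. Lemma 2 gives

$$
\int(1-w)\theta\,dT\le C\sqrt\varepsilon\int\sqrt\theta\,dT .
$$

For the second term, write $\bar\theta=\int_0^\infty \mathbf 1_{\{\bar\theta>y\}}\,dy$ and apply Lemma 3 on each interval of property 2. This gives

$$
\int(w-1)\bar\theta\,dT\le C\eta+C\Big(\frac{\varepsilon e^{B(\eta)}}{\eta}\int\theta\,dT\Big)^{1/3}.
$$

Integrate both bounds over $x$, whose range has length at most $1+\Phi$. Hölder's inequality, $\Theta\le\Phi$, and optimization over $\eta$ yield (17).

*Step 2: an energy identity.* We adapt the $H^{-1}$ method for monotone diffusion equations [15] to moving boundaries. By (4) and (5), there is a Lipschitz function $Z$ on the true terrace with

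$$
Z_x=\theta-\bar\theta,\qquad Z_T=(u-\bar u)_x,\qquad Z(x,0)=0 .
$$

Let $Z_0$ and $Z_1$ be its values at $X$ and $X+1$. Then $Z_0-Z_1=\bar\Theta-\Theta$, which equals $\Delta$ in case (b). The boundary conditions give

$$
\ell_0\dot Z_0=(u-\bar u)|_X+r_0+\ell_0\dot P,\qquad 
\ell_1\dot Z_1=-(u-\bar u)|_{X+1}-r_1 ,
$$

where $r_0=(\bar u-\ell_0\bar u_x)|_X$ and $r_1=(\bar u+\ell_1\bar u_x)|_{X+1}$. We used $\dot X\theta=\varepsilon\dot Xu$ at $X+1$, since new terrace has no islands. Define

$$
E=\tfrac12\int Z^2dx+\tfrac12\ell_0Z_0^2+\tfrac12\ell_1Z_1^2,\qquad H=\int_X^{X+\delta}\theta\,dx .
$$

Integration by parts gives

$$
\dot E=-\int(u-\bar u)(\theta-\bar\theta)\,dx+\tfrac12\dot X(Z_1^2-Z_0^2)+\ell_0\dot PZ_0+r_0Z_0-r_1Z_1 .\tag{18}
$$

Since $u-\bar u=(w-1)+(g-\bar u)$ and $(g-\bar u)\bar\theta=0$, the first term equals $\mathcal R-\int(g-\bar u)\theta\,dx$. By property 3 it is at most $\mathcal R-\delta H$.

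*Step 3: the boundary terms.* On $[X,X+\delta]$ we have $Z_0\le Z\le Z_0+H$. Hence

$$
-C\sqrt E-H\le Z_0\le C\sqrt E,\qquad |Z_1|\le C\sqrt E .\tag{19}
$$

In case (a), all terms of (18) after the first vanish. In case (b), the second and third terms together are at most $C\dot XE+\dot P(\ell_0^2+CE)$. Also $|r_0|+|r_1|\le C(|\Delta|+\ell_0)$. From (19) and $|\Delta|\le\delta'$ we get $\Delta^2\le CE+2\delta'H$. Therefore

$$
r_0Z_0-r_1Z_1\le C(E+\ell_0^2)+C(\delta'+\ell_0)H ,
$$

with $C$ independent of $\delta'$. Choose $\delta'$ and $\sigma_0$ so that the last term is at most $\delta H/2$.

Now integrate (18), use (17), and apply Gronwall's inequality with the weight $1+\dot X+\dot P$, whose integral is at most $T_0+2\Phi(T_0)$. In both cases,

$$
E(T)+\int_0^TH\,dT'\le C\sigma^2 .\tag{20}
$$

*Step 4: conclusion.* By (19) and (20), $Z_0-Z_1\le C\sigma$. For a lower bound, suppose that $Z_0-Z_1=-y<0$ at time $T$. This quantity is $(\Phi-\Theta)-(\Phi-\bar\Theta)$, a nondecreasing function minus a Lipschitz function, and it vanishes initially. It is therefore at most $-y/2$ throughout a preceding interval of length $y/C$. On that interval (19) gives $H\ge y/2-C\sigma$, so (20) forces $y\le C\sigma$.

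Thus $|Z_0|+|Z_1|+|\Delta|\le C\sigma$. For small $\sigma_0$, $|\Delta|$ never reaches $\delta'$, and the estimates hold up to $T_0$. The first bound in (16) follows from

$$
\int(\theta-\bar\theta)\varphi\,dx=[Z\varphi]_X^{X+1}-\int Z\varphi'\,dx .
$$

The second follows by integrating in time the identity

$$
(u-\bar u)(x)=-\ell_1\dot Z_1-r_1-\frac{d}{dT}\int_x^{X+1}Z\,dx'+\dot XZ_1 .\qquad∎
$$

### E. Discussion

If the rates are independent of $s$ for large $s$, then $B$ is bounded and $\omega=O(\varepsilon^{1/4})$.

Suppose instead that $\alpha_s=\alpha_1s^\nu$ and $\beta_s/\alpha_s=1+O(s^{-\mu})$, with $0\le\nu<1$ and $0<\mu<1$. Then $b_s=0$ beyond $K=C\eta^{-1/\mu}$, and $b_s\le C(s^{\nu-\mu}+K^{\nu-\mu})$. Hence $B\le C\eta^{-(1-\mu)/\mu}$ and

$$
\omega=O\big(|\ln\varepsilon|^{-\mu/(1-\mu)}\big).
$$

We do not claim that these rates are optimal. They prove asymptotic exactness but are too slow to certify numerical accuracy at laboratory values of $\varepsilon$. The limit itself depends on the $\Gamma_s$ and $\gamma_s$ only through $m_\infty$.

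For stationary steps, $\varepsilon$ does not occur in the dimensionless equations and merely sets the observation time. Taking $\varepsilon=1/t$ and $T=T^\star=1$ shows that, under continued deposition,

$$
t^{-1}\int\rho\,dx\to f\,[1-d_0-d_1]_+ .
$$

Thus (7) is the exact threshold for linear accumulation of island mass in the unreduced equations.

Three limitations remain:

- Theorem 2 estimates solutions. It does not prove that the unreduced moving-step problem has a global classical solution.
- Equations (1) are mean-field equations without coalescence or second-layer nucleation, so they become unrealistic at high coverage.
- As in Ref. [5], the steps emit no adatoms. If they had an equilibrium density $m_e$, the difference $m_\infty-m_e$ would replace $m_\infty$ in the reduced problem. A positive $F_c$ thus requires steps to bind atoms more strongly than large islands do.

## IV. Application: The Schwoebel Effect in Recovery and Growth Oscillations

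### A. Recovery Time

For stationary steps, (8) gives the entire recovery curve,

$$
\bar\Theta(T)=\Phi\,[1-d_0(T)-d_1(T)]_+ .
$$

Recovery ends when the flux averaged over growth and pause has fallen to $F_c=f_cDm_\infty/L^2$. In dimensional units, for $F>F_c$, the required pause is

$$
t_{\rm rec}=t^\star\left(\frac{F}{F_c}-1\right).\tag{21}
$$

A Schwoebel barrier [16] increases $\ell_1$ and enters (21) only through $F_c$. For $\ell_0=\kappa'=0$,

$$
f_c=8\left(\frac{1+\ell_1}{1+2\ell_1}\right)^2,
$$

which falls from 8 to 2 as the barrier grows.

At fixed dose and fixed $F/F_c>1$, both (14) and (21) give recovery times of order $L^2/(D\varepsilon)$. Large islands therefore slow recovery by a factor of order $1/\varepsilon$ relative to terrace diffusion. This is the direction of the discrepancy with experiment reported in Ref. [5].

### B. Growth Oscillations

Perturb the travelling state (12) by writing

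$$
\bar X=fT+Ae^{\lambda fT},\qquad d=d_s+A'e^{\lambda fT}.
$$

Since $v'(d_s)=-fk/d_s$ and $j'=v'-f$, the first equation of (11) gives $kA'=-d_s\lambda A$. The perturbation of $\theta_m$ has amplitude $-A(1-e^{-\lambda k})-A'$. The second equation then yields

$$
Q(\lambda)\equiv d_s\lambda^2+(1-k)\lambda+1=e^{-\lambda k}.\tag{22}
$$

The root $\lambda=0$ corresponds to a translation.

**Proposition.** *Let $\Omega=\sqrt{2\ell_1d_1}/d_s$. Equation (22) has roots with positive real part if and only if*

$$
k\Omega+\arccos(1-d_s\Omega^2)>2\pi .\tag{23}
$$

*Such roots are never real. If the inequality is strictly reversed, every nonzero root has negative real part.*

*Proof.* Following the standard method for delay equations [17], replace $e^{-\lambda k}$ by $e^{-\lambda\tau}$ and increase $\tau$ from $0$ to $k$. At $\tau=0$ the nonzero root is $-(1-k)/d_s<0$. The zero root remains simple, since $1-k+\tau>0$. Roots in the right half-plane satisfy $|Q|\le1$, so they are bounded and not real.

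From (12), $(1-k)^2-2d_s=-2\ell_1d_1$, and therefore

$$
|Q(iy)|^2=1-2\ell_1d_1y^2+d_s^2y^4 .
$$

Nonzero imaginary roots can thus occur only at $\pm i\Omega$, with $\Omega>0$. They occur exactly when $\tau\Omega+\arccos(1-d_s\Omega^2)$ is a positive multiple of $2\pi$. At each such crossing,

$$
\operatorname{Re}\,(d\lambda/d\tau)^{-1}=\Omega^{-1}\,\partial_y\ln|Q(iy)|\,\big|_{y=\Omega}>0,
$$

so the roots always cross from left to right. ∎

When the descending step is a perfect sink, $\ell_1=0$, all these modes are damped at every flux. For any fixed $\ell_1>0$, we have $k\to1$ and $\Omega\sim2/d_0$ as $d_0\to0$. Condition (23) then holds at sufficiently high flux, and the oscillations are amplified.

For a reflecting barrier and $\kappa'=0$, we have $k^2=1-F_c/F$. The threshold becomes

$$
k\sqrt{\frac{1+k}{1-k}}=\pi+\arccos k,
$$

or $F\approx4.7F_c$.

The proposition concerns the linear modes of the reduced equations for equidistant steps. We do not establish a nonlinear limit cycle. In this example the peak coverage at threshold is about 0.89, so the second limitation in Sec. III E applies.

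## V. Summary

The adatom–dimer equations of Harris and Šmilauer are solved by the iteration (6), whose relative error is at most $q^j$ for all parameters and all times. With islands of every size, and with stationary or moving steps, the generalized BCF equations reduce to (5), with the error bound (16). The reduced equations give the critical flux (7), the growth and recovery profiles (8)–(14), the recovery time (21), and the oscillation criterion (23).

## Appendix A: Estimates for the Island Hierarchy

Put $\zeta_s=\beta_s/\alpha_s\ge1$, $U=\max(2\zeta_2,\sqrt{f/\alpha_1})$, and $W=U+1$. In Lemmas 2 and 3 the point $x$ is fixed. It joins the terrace at time $t_0$ with $n_s=0$ for $s\ge2$.

**Lemma 1.** *We have $u\le U$, $w\le W$, and $\alpha_sn_s\le\alpha_1U$ for all $s$.*

*Proof.* The reaction term in the equation for $u$ is

$$
-2\alpha_1wu+(2\zeta_2-w)\alpha_2n_2+\sum_{s\ge3}(\zeta_s-w)\alpha_sn_s .
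$$

It is less than $-f$ wherever $u>U$. A maximum above $U$ is therefore impossible in the interior, and (3) excludes it on the boundary.

With $y_s=\alpha_sn_s$, we have for $s\ge2$

$$
\partial_tn_s=w(y_{s-1}-y_s)+\zeta_{s+1}(y_{s+1}-y_s)-(\zeta_s-\zeta_{s+1})y_s .
$$

The right side is nonpositive when $y_s$ is the largest member of the sequence. The moment bounds give $y_s\to0$ as $s\to\infty$, uniformly on bounded time intervals. For any $h>0$, a maximum of $y_s-h(t-t_0)$ above $\alpha_1U$ would thus be attained at some $s\ge2$ and $t>t_0$. There $\partial_ty_s\ge h$ from the left, a contradiction. ∎

**Lemma 2 (dissolution).**

$$
\int_{t_0}^t(1-w)\rho\,dt'\le\int_{t_0}^t\sqrt{2U\rho}\,dt' .
$$

*Proof.* Let $\phi_1=0$, $\phi_{s+1}=\phi_s+s/\alpha_s$, and $\mathcal N=\sum_{s\ge1}n_s$. Since $\beta_{s+1}\ge\alpha_s$,

$$
\frac d{dt}\sum_s\phi_sn_s=\sum_{s\ge1}\frac{s}{\alpha_s}J_s\le(w-1)\rho+\mathcal N .
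$$

The sum on the left starts at zero and stays nonnegative. Lemma 1 gives $n_s\le U$, and hence $\rho\ge\mathcal N^2/(2U)$. Integration proves the claim. ∎

**Lemma 3 (nucleation).** *Let $0<\eta\le1$ and $t_0\le t_1<t_2$, and suppose that*

$$
I=\int_{t_1}^{t_2}(w-1-3\eta)\,dt>0 .
$$

*Then, with $c_0=g_0\alpha_1^2/(16W)$,*

$$
\rho(t_2)\ge c_0\,\eta\, e^{-B(\eta)}I^2,\qquad 
\int_{t_1}^{t_2}\rho\,dt\ge\frac{c_0}{8W}\,\eta\, e^{-B(\eta)}I^3 .
$$

The function $w(t)$ may oscillate arbitrarily fast. No quasi-steady assumption is made.

*Proof.* Let $z=1+3\eta$ and $\Lambda=\alpha_1\eta/(2W)$. Define $R_1=0$ and $R_{s+1}=R_s+1/\alpha_s$, and let $b(R)=b_s$ on $(R_{s-1},R_s]$. Set $\psi=\psi'=0$ for $R\le0$, and define the continuous function $\psi$ for $R>0$ by

$$
\psi'(R)=\exp\Big(\int_0^Rb(R')\,dR'-\Lambda R\Big).
$$

Then $\psi\le e^B/\Lambda$ and $\alpha_1\psi(R_2)\ge\tfrac12$.

Let $s\ge2$, $0<R\le R_s$, and $y\ge0$. Because $b$ is nonnegative and nonincreasing,

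$$
\psi'(R+y)\ge\psi'(R)e^{-\Lambda y},\qquad \psi'(R-y)\le\psi'(R)e^{(\Lambda-b_s)y}.
$$

With $h=b_s/\alpha_{s-1}$, we also have $\beta_s/\alpha_{s-1}\le(1+\eta)(1+h/2)$ and $\int_0^1e^{-hy}dy\le(1+h/2)^{-1}$. It follows that

$$
\begin{aligned}
&\alpha_sw\,[\psi(R+1/\alpha_s)-\psi(R)]-\beta_s\,[\psi(R)-\psi(R-1/\alpha_{s-1})]\\
&\qquad\ge\big[w(1-\Lambda/\alpha_1)-(1+\eta)e^{\Lambda/\alpha_1}\big]\psi'(R)\ \ge\ (w-z)\,\psi'(R).
\end{aligned}\tag{A1}
$$

For $R\le0$ this inequality is trivially true.

We now shift $\psi$ along a reflected path, using Skorokhod's construction backwards in time. Put

$$
A(t)=\int_{t_1}^t(w-z)\,dt',\qquad A_*(t)=\min\Big\{\tfrac12I,\ \min_{[t,t_2]}A\Big\},\qquad r=A-A_*\ge0 .
$$

The function $A_*$ is Lipschitz and nondecreasing, with $A_*(t_1)\le0$ and $A_*(t_2)=I/2$. Thus $r'\le w-z$ and $r(t_2)=I/2$. Summation by parts and (A1) give, almost everywhere,

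$$
\frac d{dt}\sum_{s\ge2}\psi(R_s-r)\,n_s\ge\alpha_1wu\,\psi(R_2-r).
$$

The function $A_*$ is locally constant where $r>0$. At almost every time with $A_*'>0$ we therefore have $r=0$ and $w=z+A_*'$, and hence $u\ge g_0$. The right side is consequently at least $g_0A_*'/2$ almost everywhere. Integrating,

$$
\sum_{s\ge2}\psi(R_s-I/2)\,n_s(t_2)\ge g_0I/4 .
$$

Since $R_s\le s/\alpha_1$, only sizes $s>\alpha_1I/2$ contribute. The left side is thus at most $2e^B\rho(t_2)/(\Lambda\alpha_1I)$, which proves the first bound.

Finally, $A'\le W$ implies $A\ge I/2$ on $[t_2-I/(2W),t_2]$. Applying the first bound at each time in this interval proves the second. ∎

## Appendix B: Construction of the Moving-Step Solution

**Starting the solution.** For small $T$ we have $\theta_m=fT$, so the equation for $d$ in (11) is closed but singular at $T=0$. On $(0,d_0]$, $v$ is decreasing and $j'\le-f$, while $j(d_0)=0$. Hence, for small $T$, the functions $d_0$ and $d_0-v(d_0/2)T$ are a supersolution and a subsolution. Solutions started from $d=d_0$ at times tending to zero stay between them and have uniformly bounded derivatives. A subsequence converges to a solution starting at $T=0$.

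**Continuation.** The bound $d\le d_0$ persists because $\dot d<0$ at $d=d_0$. The island zone therefore has width at least $c-d_0>0$, and $S(\bar X+d)$ involves only the part of the trajectory already constructed. Moreover, $S$ is Lipschitz because $v\ge f(d_0+d_1)$. The method of steps thus continues the solution. If $\theta_m\le\theta_*<1$, then

$$
\dot d\ge j(d)\,(1/\theta_*-1)-f(d+d_1),
$$

which is positive for small $d$. So $d$ stays away from zero and $v$ stays bounded.

**Recovery.** The right sides of (14) are continuous, so Peano's theorem applies. The right denuded zone widens. The left width $d=Y_0-\bar X$ obeys

$$
\dot d\ge(1/\theta_*-1)/d-1/\ell_1
$$

and also stays away from zero. At fixed $x$ the coverage rises, is frozen once growth stops, and drops permanently to zero when a front passes. These facts give properties 1–3 in the proof of Theorem 2.

**Coverage below one monolayer.** Equation (10) gives $\bar\theta\le fT^\star$, which settles the case $fT^\star<1$.

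For arbitrary doses, $\mathcal M\le\bar\Theta$ and (13) imply $\mathcal M\le k^2/2$ during growth. Suppose that $\theta_m$ reaches $\frac12$. At that time $\bar\theta\le\frac12$ gives $\int\xi\bar\theta\,dx\ge\bar\Theta^2$, so $\bar\Theta\le k$. The profile (10) falls from $\frac12$ to zero with slope at most $1/(d_0+d_1)$ in magnitude, so $\bar\Theta\ge(d_0+d_1)/8$. If $k<(d_0+d_1)/8$ these bounds contradict each other, and $\bar\theta<\frac12$ at all times.
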